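\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cs}{\mathsf{score}}
\newcommand{\wins}{\mathsf{wins}}
\newcommand{\ties}{\mathsf{ties}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Exact Semi-Popular Matchings\\ and the Approximability of Copeland Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

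\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices, each of which ranks its neighbors, possibly with ties. Two matchings are compared by a vote among the vertices, and a matching is \emph{semi-popular} if it is undefeated by at least half of all matchings. Kavitha and Vaish showed how to find a matching that is undefeated by a $1/2-\varepsilon$ fraction. They asked for the complexity of the exact problem, and whether Copeland winners admit an FPRAS.

We give a randomized polynomial-time algorithm that finds a semi-popular matching in every instance. Its output has normalized Copeland score $1/2+\Omega(1/n)$, and the order $1/n$ is optimal. We then show that the constant $1/2$ cannot be raised. There are bipartite instances where every matching loses to a $1/2-O(1/\sqrt n)$ fraction of all matchings. Moreover, for every $\gamma>0$ it is $\mathsf{NP}$-hard to find a matching undefeated by more than a $1/2+n^{-1/2+\gamma}$ fraction, even when a popular matching exists. Consequently, unless $\mathsf{NP}=\mathsf{RP}$, the best ratio to which the Copeland score can be approximated in randomized polynomial time is exactly $1/2$.
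\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{roommates instance} is a simple graph $G=(V,E)$ whose vertices are agents, each with a weak ranking of its neighbors. The task is to pair up the agents in a way that respects these rankings. One way to judge a matching, going back to G\"ardenfors~\cite{G75}, is to let the agents vote between it and its competitors.

Throughout, $n=|V|$ and $E\neq\emptyset$. Write $M(u)$ for the partner of $u$ in a matching $M$, and $M(u)=\bot$ if $u$ has none. Every agent prefers each of its neighbors to $\bot$. Let $\vote_u(x,y)$ be $1$ if $u$ prefers $x$ to $y$, be $-1$ if $u$ prefers $y$ to $x$, and be $0$ otherwise. The margin of $M$ over $N$ is
\[
\Delta(M,N)=\sum_{u\in V}\vote_u(M(u),N(u))=-\Delta(N,M).
\]
We say that $M$ \emph{defeats} $N$ if $\Delta(M,N)>0$, and that they \emph{tie} if $\Delta(M,N)=0$. A matching that is defeated by no matching is \emph{popular}.

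An instance need not have a popular matching. Deciding whether it has one is $\mathsf{NP}$-hard, both for bipartite graphs with ties~\cite{BIM10,CHK17} and for general graphs with strict rankings~\cite{FKPZ19,GMSZ21}. It is therefore natural to settle for a matching that loses few elections.

\subsection{The Limits of Semi-Popularity}

Let $\mu$ be the number of matchings in $G$, including the empty one. Let $\wins(M)$ count the matchings that $M$ defeats, and let $\ties(M)$ count those that tie with $M$, including $M$ itself. The \emph{Copeland score} of $M$ is $\cs(M)=\wins(M)+\ties(M)/2$.

\begin{definition}[\textbf{Semi-popular matching}~\cite{K20}]
A matching $M$ is semi-popular if $\wins(M)+\ties(M)\ge\mu/2$.
\end{definition}

Kavitha and Vaish~\cite{KV23} observed that some matching has score at least $\mu/2$, and so is semi-popular. Their main algorithm finds, with high probability and in time $\poly(n,1/\varepsilon)$, a matching undefeated by a $1/2-\varepsilon$ fraction of all matchings. Since $\mu$ can be exponential in $n$, this does not give a semi-popular matching in polynomial time. Their main open question was the following.

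\begin{quote}
\emph{How hard is it to find a matching that is exactly semi-popular?}
\end{quote}

We show that randomized polynomial time suffices.

\begin{theorem}[\textbf{Exact semi-popularity}]
\label{thm:alg}
There are an absolute constant $c>0$ and a randomized algorithm with the following property. Given a roommates instance with weak rankings and $\delta\in(0,1)$, the algorithm runs in time $\poly(n,\log(1/\delta))$ and, with probability at least $1-\delta$, returns a matching $M$ with
\[
\cs(M)\ \ge\ \Big(\frac12+\frac cn\Big)\mu .
\]
Every such matching is semi-popular.
\end{theorem}

This guarantee on the score is optimal up to the value of $c$. In a star whose center is indifferent among its $n-1$ leaves, we have $\mu=n$, and the best score is $1+(n-1)/2=(\frac12+\frac1{2n})\mu$.

The star has a popular matching, so one might still hope that some matching is always undefeated by, say, $51\%$ of all matchings. Our second result rules this out.

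\begin{theorem}[\textbf{One half is tight}]
\label{thm:tight}
For every $n$ divisible by $5$, there is a bipartite instance on $n$ vertices in which every matching $M$ satisfies $\wins(M)+\ties(M)\le\big(\frac12+O(1/\sqrt n)\big)\mu$.
\end{theorem}

\paragraph{Copeland winners.}
A \emph{Copeland winner} is a matching of maximum score. More generally, for $\alpha\in[0,1]$, the Copeland$^\alpha$ score of $M$ is $\wins(M)+\alpha\cdot\ties(M)$~\cite{FHS08}. Kavitha and Vaish proved that finding a Copeland winner in a roommates instance is $\mathsf{NP}$-hard, and they raised a second question.

\begin{quote}
\emph{Can the maximum Copeland score be approximated arbitrarily well?}
\end{quote}

The answer is negative. Even when some matching loses no election and wins nearly all of them, an efficient algorithm cannot be expected to do much better than one half.

\begin{theorem}[\textbf{Hardness above one half}]
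\label{thm:hard}
Fix $\gamma>0$. For bipartite instances in which every ranking has at most two indifference classes, it is $\mathsf{NP}$-hard to distinguish between the following cases.
\begin{enumerate}
\item[(i)] There is a popular matching $M$ with $\wins(M)\ge(1-1/n)\mu$.
\item[(ii)] Every matching $M$ satisfies $\wins(M)+\ties(M)\le\big(\frac12+n^{-1/2+\gamma}\big)\mu$.
\end{enumerate}
Furthermore, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm finds, in every instance of type~(i), a matching that violates the bound in~(ii). The same holds for bounded-error randomized algorithms unless $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

No score exceeds $\mu$, and every Copeland$^\alpha$ score of $M$ lies between $\wins(M)$ and $\wins(M)+\ties(M)$. So Theorem~\ref{thm:alg}, together with Theorem~\ref{thm:hard} for $\gamma=1/4$, gives the following.

\begin{corollary}
For every $\alpha\in[1/2,1]$, a matching whose Copeland$^\alpha$ score is at least half the maximum can be found in randomized polynomial time. For every $\alpha\in[0,1]$ and $\varepsilon>0$, the ratio $1/2+\varepsilon$ cannot be achieved in polynomial time unless $\mathsf P=\mathsf{NP}$, or in randomized polynomial time unless $\mathsf{NP}=\mathsf{RP}$.
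\end{corollary}

The promise in case~(i) cannot be strengthened to a matching that defeats \emph{all} other matchings, because such a matching can be found in polynomial time~\cite{BB20}.

\paragraph{Background and related work.}
Semi-popular matchings were defined by Kavitha~\cite{K20}, and the work closest to this paper is~\cite{KV23}. In bipartite graphs with strict rankings, every stable matching is popular~\cite{G75}. Thus ties are necessary for the bipartite instances in Theorems~\ref{thm:tight} and~\ref{thm:hard}.

Brandt, Chen, Dong, Lederer, and Schlenga~\cite{BCDLS26} recently studied house allocation with equally many agents and houses, where the agents have complete strict rankings and only perfect assignments compete. They showed that in this model every Pareto optimal assignment is semi-popular. Their proof pairs each permutation with its inverse, a symmetry that a general graph lacks. Other relaxations of popularity include least unpopular matchings~\cite{M08} and popular mixed matchings~\cite{KMN11}.

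\subsection{Our Techniques}

Like the algorithm of~\cite{KV23}, ours draws two samples of matchings by the method of Jerrum and Sinclair~\cite{JS89} and plays one against the other. A uniformly random matching has expected score exactly $\mu/2$, which leaves no room for sampling error. We create this room by greedily extending each candidate to a maximal matching. Adding an edge hurts no voter, so it suffices to show that it changes the outcome of enough elections. We derive this from the expansion of the Markov chain that inserts and deletes edges. The classical analysis in~\cite{JS89} already gives an inverse polynomial gain. For the optimal order $1/n$, we combine a truncation argument with the degree-free spectral gap of Chen, Chen, and Zhang~\cite{CCZ26}.

Both negative results use one gadget: a copy of $K_{2k,3k}$ in which the small side is indifferent and the large side shares a ranking with two classes. Common rankings are a standard source of majority cycles; see the examples in~\cite{KV23,BCDLS26}. In our gadget, the margin of any matching over a random opponent has mean $O(1)$ or less, and it is typically spread over a range of order $\sqrt k$. We prove this using a theorem of Haglund, Ono, and Wagner on Ferrers boards~\cite{HOW99}. When several gadgets are linked, a matching can avoid such fluctuations only by treating almost all of each large side alike. This all-or-nothing condition lets us encode exact cover.

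\section{Computing a Semi-Popular Matching}
\label{sec:alg}

An edge is \emph{free} in a matching $P$ if $P$ leaves both of its endpoints unmatched. A \emph{step} is a pair $(P,P+e)$ with $e$ free in $P$. For a family $\mathcal F$ of matchings, let $\partial\mathcal F$ be the set of steps with exactly one member in $\mathcal F$.

\begin{proposition}[{\cite[Corollary~5(i)]{CCZ26}}]
\label{prop:gap}
There is an absolute constant $\kappa\ge1$ such that, for every simple graph and every family $\mathcal F$ of its matchings,
\[
\frac{|\mathcal F|}{\mu}\Big(1-\frac{|\mathcal F|}{\mu}\Big)\ \le\ \kappa\,\frac{|\partial\mathcal F|}{\mu}.
\]
\end{proposition}

The cited result says that Glauber dynamics on matchings has relaxation time $O(|E|)$. This chain traverses any given step with probability $1/(2|E|)$. The proposition is the resulting Poincar\'e inequality, applied to the indicator function of $\mathcal F$.

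The \emph{greedy extension} $P^+$ of a matching $P$ is obtained by scanning $E$ in a uniformly random order and adding each edge that is free when it is reached. The following lemma is the basis of our algorithm.

\begin{lemma}
\label{lem:gain}
If $P$ is a uniformly random matching, then
$\E[\cs(P^+)]\ge\big(\frac12+\frac1{400\kappa n}\big)\mu$.
\end{lemma}

To prove it, we first fix the opponent $Q$. Give each edge the weight
\[
w(uv)=\big[\vote_u(v,Q(u))-\vote_u(\bot,Q(u))\big]+\big[\vote_v(u,Q(v))-\vote_v(\bot,Q(v))\big].
\]
This is a nonnegative integer, and for every matching $P$,
\begin{equation}
\label{eq:linear}
\Delta(P,Q)=-2|Q|+\sum_{e\in P}w(e).
\end{equation}
Hence $h(P)=\sgn\Delta(P,Q)$ does not decrease when edges are added to $P$. Let $\Pi(P)$ be the set of edges $e$ that are free in $P$ and satisfy $h(P+e)>h(P)$. For uniformly random $P$, put
\[
\theta=\E\big[\min(|\Pi(P)|,n)\big],
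\]
and let $x_-,x_0,x_+$ be the probabilities that $h(P)$ equals $-1,0,1$, respectively. All these quantities depend on $Q$.

\begin{lemma}
\label{lem:greedy}
For every $Q$, we have $\E[h(P^+)-h(P)]\ge\theta/(3n)$.
\end{lemma}
\begin{proof}
Fix $P$. For $e\in\Pi(P)$, consider the event that $e$ is scanned before every other edge of $\Pi(P)$ and before every edge adjacent to $e$. These events are disjoint, and each has probability at least $1/(|\Pi(P)|+2n)$. If the event for $e$ occurs, then $P+e\subseteq P^+$, so $h(P^+)\ge h(P)+1$. In all cases $h(P^+)\ge h(P)$. The expected increase is therefore at least
\[
\frac{|\Pi(P)|}{|\Pi(P)|+2n}\ \ge\ \frac{\min(|\Pi(P)|,n)}{3n}.
\]
Averaging over $P$ gives the lemma.
\end{proof}

Proposition~\ref{prop:gap} counts all the steps that cross a cut, whereas $\theta$ counts at most $n$ steps for each matching. The next proof handles this difference by moving the matchings with large $\Pi(P)$ to the other side of the cut.

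\begin{lemma}
\label{lem:cut}
For every $Q$, we have $x_0+4x_+x_-\le22\kappa\theta$.
\end{lemma}
\begin{proof}
Call $P$ \emph{heavy} if $|\Pi(P)|>3n$, and \emph{light} otherwise. Call a step $(P,P+e)$ \emph{marked} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $P$ is light and $e\in\Pi(P)$;
\item[(b)] $|\Pi(P+e)|>n$.
\end{enumerate}
At most $3\theta\mu$ steps satisfy~(a). At most $\theta\mu/n$ matchings $P'$ have $|\Pi(P')|>n$, and each has at most $n/2$ edges. So at most $\theta\mu/2$ steps satisfy~(b), and there are at most $3.5\,\theta\mu$ marked steps in total.

We claim that
\begin{equation}
\label{eq:heavy}
\text{if $P$ is heavy and $h(P+e)\le0$, then the step $(P,P+e)$ satisfies~(b).}
\end{equation}
Fewer than $2n$ edges meet $e$, so more than $n$ edges $f\in\Pi(P)$ are still free in $P+e$. Each of them has $w(f)\ge1$. If $h(P+e)=0$, then $h(P+e+f)=1$ by~\eqref{eq:linear}. If $h(P+e)=-1$, then $h(P)=-1$, and so $h(P+e+f)\ge h(P+f)\ge0$. In both cases $f\in\Pi(P+e)$, which proves~\eqref{eq:heavy}.

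\smallskip
\noindent\emph{Bounding $x_0$.}
Suppose $Q\ne\emptyset$, and let $h(P')=0$. By~\eqref{eq:linear}, $P'$ contains an edge $e$ of positive weight, and $e\in\Pi(P'-e)$. The step $(P'-e,P')$ is marked, by~(a) if $P'-e$ is light and by~\eqref{eq:heavy} if it is heavy. Different matchings $P'$ give different steps, so $x_0\le3.5\,\theta$. If $Q=\emptyset$, then only the empty matching ties with $Q$, and $\Pi(\emptyset)=E$. In this case $x_0=1/\mu\le\theta$.

\smallskip
\noindent\emph{Bounding $x_+x_-$.}
Let $\mathcal F$ consist of all $P$ that are heavy or have $h(P)=1$. We check that every step $(P,P+e)\in\partial\mathcal F$ is marked.
\begin{itemize}
\item Suppose $P\in\mathcal F$ and $P+e\notin\mathcal F$. Then $h(P)\le h(P+e)\le0$, so $P$ is heavy and~\eqref{eq:heavy} applies.
\item Suppose $P\notin\mathcal F$ and $P+e\in\mathcal F$. Then $P$ is light and $h(P)\le0$. Either $h(P+e)=1$, which gives~(a), or $P+e$ is heavy, which gives~(b).
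\end{itemize}
The fraction of heavy matchings is at most $\theta$. So $\mathcal F$ contains at least an $x_+$ fraction of all matchings and misses at least an $x_--\theta$ fraction. Proposition~\ref{prop:gap} gives $x_+(x_--\theta)\le3.5\,\kappa\theta$.

Together, the two bounds give $x_0+4x_+x_-\le3.5\,\theta+14\kappa\theta+4\theta\le22\kappa\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $P$ and $Q$ be independent uniformly random matchings, and write $g(P,Q)=\sgn\Delta(P,Q)$. Put $\tau=\E_Q[x_0]$ and $a(Q)=\E_P[g(P,Q)]=x_+-x_-$. Since $g$ is antisymmetric, we have $\E[g]=\E[a]=0$ and $\E_Q[g(P,Q)]=-a(P)$. Therefore
\[
0\ \le\ \E\big[(g(P,Q)-a(Q)+a(P))^2\big]\ =\ \E[g^2]-2\E[a^2]\ =\ 1-\tau-2\E[a^2].
\]
For each $Q$ we have $4x_+x_-=(1-x_0)^2-a^2$, so $x_0+4x_+x_-\ge1-x_0-a^2$. It follows that
\[
\E_Q[x_0+4x_+x_-]\ \ge\ \max\Big(\tau,\frac{1-\tau}2\Big)\ \ge\ \frac13 .
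\]
Lemma~\ref{lem:cut} now gives $\E_Q[\theta]\ge1/(66\kappa)$, and Lemma~\ref{lem:greedy} gives $\E[g(P^+,Q)]\ge1/(198\kappa n)$. The lemma follows, because $\cs(M)/\mu=\frac12+\frac12\E_Q[g(M,Q)]$ for every matching $M$.
\end{proof}

\noindent{\bf Our algorithm.}
A matching can be drawn from a distribution within total variation distance $\eta$ of uniform in time $\poly(n,\log(1/\eta))$~\cite[Corollary~4.3]{JS89}. Algorithm~\ref{alg:main} uses one such sample to produce candidates and a second one to estimate their scores.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A roommates instance on $n$ vertices and $\delta\in(0,1)$.}
\KwOut{A matching.}
Set $\varepsilon=1/(400\kappa n)$, \ $k_0=\lceil4\varepsilon^{-1}\ln(2/\delta)\rceil$, \ and $k_1=\lceil32\varepsilon^{-2}\ln(4k_0/\delta)\rceil$.\;
Draw matchings $P_1,\dots,P_{k_0},Q_1,\dots,Q_{k_1}$ independently, each within total variation distance $\varepsilon/8$ of uniform.\;
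\For{$i=1,\dots,k_0$}{
Let $M_i$ be a greedy extension of $P_i$, using a fresh random order.\;
Let $\varphi_i=\frac1{k_1}\sum_{j=1}^{k_1}\frac12\big(1+\sgn\Delta(M_i,Q_j)\big)$.\;
}
\KwRet{a matching $M_i$ for which $\varphi_i$ is largest.}
\caption{Finding a semi-popular matching.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The running time is $\poly(n,\log(1/\delta))$. Write $\varphi(M)=\cs(M)/\mu\in[0,1]$. By Lemma~\ref{lem:gain} and the accuracy of the sampler, $\E[\varphi(M_i)]\ge1/2+7\varepsilon/8$.

Let $q$ be the probability that $\varphi(M_i)\ge1/2+3\varepsilon/4$. Then $\E[\varphi(M_i)]\le1/2+3\varepsilon/4+q/2$, so $q\ge\varepsilon/4$. Hence some candidate has $\varphi(M_i)\ge1/2+3\varepsilon/4$, except with probability $(1-\varepsilon/4)^{k_0}\le\delta/2$.

Now condition on the candidates, which are independent of $Q_1,\dots,Q_{k_1}$. The mean of $\varphi_i$ is within $\varepsilon/8$ of $\varphi(M_i)$. By Hoeffding's inequality~\cite{H63}, $\varphi_i$ differs from its mean by more than $\varepsilon/8$ with probability at most $2e^{-k_1\varepsilon^2/32}\le\delta/(2k_0)$. So, except with probability $\delta/2$, we have $|\varphi_i-\varphi(M_i)|\le\varepsilon/4$ for all $i$.

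If neither exception occurs, the output $M$ has $\varphi(M)\ge1/2+\varepsilon/4$. This proves the theorem with $c=1/(1600\kappa)$.
\end{proof}

\begin{remark}
Polynomial-time computability does not depend on~\cite{CCZ26}, since the proof works for any $\kappa\ge1$. The chain of Jerrum and Sinclair~\cite{JS89} has inverse polynomial conductance. Apart from steps, its only moves replace an edge by an adjacent one. Such a move consists of two steps, and each step belongs to at most $2n$ such moves. This gives Proposition~\ref{prop:gap} with $\kappa=\poly(n)$.

We also did not use transitivity of the rankings, so Theorem~\ref{thm:alg} holds for partial orders as well.
\end{remark}

\section{Going Beyond One Half: A Hardness Result}
\label{sec:hard}

Section~\ref{sec:overview} describes the gadget and its main property, and derives Theorem~\ref{thm:tight}. Section~\ref{sec:proof} proves this property and gives the reduction. Two lemmas, marked $(\star)$, are proved in the appendix.

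\subsection{A High-Level Overview}
\label{sec:overview}

\noindent{\bf The gadgets.}
A \emph{block} is a complete bipartite graph between a set $A_i$ of $2k$ vertices and a set $B_i$ of $3k$ vertices. In $A_i$, there are $k$ vertices of \emph{level}~1 and $k$ vertices of level~2.

A \emph{block instance} consists of $\ell$ disjoint blocks, possibly with \emph{extra edges} between different blocks. Write $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$. An extra edge is either a \emph{link}, which joins a vertex of $A$ to a vertex of $B$, or a \emph{twin edge}, which joins two vertices of $A$ of different levels. Each vertex of $A$ lies on at most two extra edges. The rankings are as follows.
\begin{itemize}
\item A vertex of $B$ prefers level~2 to level~1, and is indifferent within each level.
\item A vertex of $A$ prefers its neighbors in $A$ to its neighbors in $B$, and is otherwise indifferent.
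\end{itemize}

\noindent{\bf Statuses.}
Let $M$ be a matching. The \emph{status} $s_M(b)$ of a vertex $b\in B$ is the level of its partner, or $0$ if $b$ is unmatched. In the election between $M$ and $N$, the vote of $b$ is $\sgn(s_M(b)-s_N(b))$.

The \emph{main status} of a block is the most frequent status in $B_i$; if there are several, we take the smallest. A vertex of $B_i$ with any other status is \emph{deviant}. Let $\rho(M)$ be the total number of deviant vertices, and let $u(M)$ be the number of unmatched vertices in $A$. The main property of block instances is the following.

\begin{lemma}
\label{lem:key}
Consider a block instance with $k\ge24\ell$, and a matching $M$ with $u(M)+\rho(M)\ge k$. If $N$ is a uniformly random matching, then for every $t\ge0$,
\[
\Pr[\Delta(M,N)\ge-t]\ \le\ \frac12+\frac{4000(\ell+t)}{\sqrt k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
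Take a single block, so that $n=5k$. We may assume $k\ge24$. In any matching $M$, at most $k$ vertices have status~1, at most $k$ have status~2, and exactly $k+u(M)$ have status~0. So the main status is $0$, and $\rho(M)=2k-u(M)$. Now apply Lemma~\ref{lem:key} with $\ell=1$ and $t=0$.
\end{proof}

\noindent{\bf The idea of the reduction.}
By Lemma~\ref{lem:key}, a matching that does noticeably better than one half must match nearly all of $A$, and must give nearly all of each $B_i$ the same status. We represent an element by $k$ vertices of level~2, and a triple by a set $B_i$. Then each triple must take nearly all of the $3k$ vertices of its elements or nearly none of them, and we obtain an exact cover. A second copy of the construction, with the levels exchanged, ensures that an exact cover gives a popular matching.

\subsection{Proof of Theorem~\ref{thm:hard}}
\label{sec:proof}

A matching in a block instance is \emph{pure} if it matches every vertex of $A$ within its own block. The first lemma describes the election against a random pure matching. The second shows that a uniformly random matching is close to a random pure one.

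\begin{lemma}[$\star$]
\label{lem:pure}
Let $M$ be any matching in a block instance, and let $N_0$ be a uniformly random pure matching. Then $W=\Delta(M,N_0)$ is distributed as a constant plus a sum of at most $3k\ell$ independent Bernoulli variables. Moreover, $\E[W]\le-u(M)$ and $\Var(W)\ge2\rho(M)/27$.
\end{lemma}

\begin{lemma}[$\star$]
\label{lem:couple}
In any block instance, one can jointly sample a uniformly random matching $N$, a uniformly random pure matching $N_0$, and an integer $d\ge0$ such that $d$ is independent of $N_0$, $\E[d]\le38\ell$, and $|\Delta(M,N)-\Delta(M,N_0)|\le16d$ for every matching $M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $W$ be as in Lemma~\ref{lem:pure}, and let $\sigma^2$ be its variance. We first show that for all $z\ge0$,
\begin{equation}
\label{eq:W}
\Pr[W\ge-z]\ \le\ \frac12+\frac{6(z+1)}{\sqrt k}.
\end{equation}

Suppose $\rho(M)\ge k/2$, so that $\sigma^2\ge k/27$. By the Berry--Esseen theorem (see~\cite{S10}), a standardized sum of independent Bernoulli variables has a distribution function within $1/\sigma$ of the standard normal distribution function $\Phi$. Since $\E[W]\le0$, we get
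\[
\Pr[W\ge-z]\ \le\ \Phi(z/\sigma)+\frac1\sigma\ \le\ \frac12+\frac{z+1}\sigma,
\]
and~\eqref{eq:W} follows.

Otherwise $u(M)\ge k/2$, so $\E[W]\le-k/2$. Also $\sigma^2\le3k\ell/4$. For $z\le k/4$, Chebyshev's inequality gives $\Pr[W\ge-z]\le16\sigma^2/k^2\le12\ell/k\le1/2$. For $z>k/4$, the right side of~\eqref{eq:W} exceeds~$1$.

Now use the coupling of Lemma~\ref{lem:couple}. If $\Delta(M,N)\ge-t$, then $W\ge-t-16d$. Since $d$ is independent of $W$, we can condition on $d$ and apply~\eqref{eq:W}. This gives
\[
\Pr[\Delta(M,N)\ge-t]\ \le\ \frac12+\frac{6(t+16\cdot38\ell+1)}{\sqrt k}\ \le\ \frac12+\frac{4000(\ell+t)}{\sqrt k}.\qedhere
\]
\end{proof}

\noindent{\bf The construction.}
We reduce from the following $\mathsf{NP}$-complete problem~\cite{G85}. We are given triples $S_1,\dots,S_m\subseteq[m]$ such that each element of $[m]$ lies in exactly three of them. The question is whether there is an \emph{exact cover}, that is, a set $I\subseteq[m]$ such that the triples $S_i$ with $i\in I$ partition $[m]$. The incidence graph is $3$-regular, so it has a perfect matching. We can therefore number the triples so that $i\in S_i$ for all $i$.

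Let $k=m^a$, where $a=\max(2,\lceil2/\gamma\rceil)$. We may assume that $m$ exceeds any given constant that depends only on $\gamma$. Define a block instance $G_0$ with $\ell=2m$ blocks as follows.
\begin{itemize}
\item For each $i\in[m]$ and $\lambda\in\{1,2\}$, there is a block $(i,\lambda)$ with sides $X_i^\lambda\cup Y_i^\lambda$ and $B_i^\lambda$. The $k$ vertices of $X_i^\lambda$ have level $\lambda$, and the $k$ vertices of $Y_i^\lambda$ have level $3-\lambda$.
\item Split $B_i^\lambda$ into three parts $B_{i,j}^\lambda$ of size $k$, one for each $j\in S_i$. For each $j\in S_i\setminus\{i\}$, add a perfect matching of links between $X_j^\lambda$ and $B_{i,j}^\lambda$.
\item For each $i\in[m]$, add a perfect matching of twin edges between $Y_i^1$ and $Y_i^2$.
\end{itemize}
Each $X$-vertex lies on two links, and each $Y$-vertex lies on one twin edge. So $G_0$ is a block instance. It is bipartite: one side consists of the sets $X_i^1$, $Y_i^1$, and $B_i^2$, for all $i$.

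The final instance $G$ is the disjoint union of $G_0$ and $m$ isolated edges. It has $n=10mk+2m$ vertices, and every ranking has at most two indifference classes.

\begin{lemma}
\label{lem:yes}
If there is an exact cover, then $G$ has a popular matching $M$ with $\wins(M)\ge(1-2^{-m})\mu$.
\end{lemma}
\begin{proof}
Let $I$ be an exact cover, so $|I|=m/3$. For all $i\in I$, $j\in S_i$, and $\lambda\in\{1,2\}$, match $X_j^\lambda$ perfectly to $B_{i,j}^\lambda$. This uses block edges when $j=i$, and links otherwise. Add all the twin edges, and call the result $M_0$. Its unmatched vertices in $G_0$ are exactly those in the sets $B_i^\lambda$ with $i\notin I$.

We prove that $M_0$ is popular in $G_0$ by giving a dual certificate, as is standard for popular matchings~\cite{KMN11}. For each edge, let
\[
\wt(v,v')=\vote_v(v',M_0(v))+\vote_{v'}(v,M_0(v')).
\]
Set $y_v=1$ for every $X$-vertex $v$. For $i\in I$, set $y_v=1$ on $Y_i^1$, and $y_v=-1$ on $Y_i^2\cup B_i^1\cup B_i^2$. Set $y_v=0$ on all other vertices. Then $\sum_vy_v=2mk-2\cdot3k\cdot|I|=0$.

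Every edge satisfies $\wt(v,v')=y_v+y_{v'}$. For a twin edge, both sides are $0$. Every other edge joins a vertex $v\in A$ to a vertex $b\in B_i^\lambda$, and the table lists all cases.
\[
\begin{array}{l|rr|rr}
\text{case}&\text{vote of }v&\text{vote of }b&y_v&y_b\\ \hline
i\notin I,\ v\text{ is an $X$-vertex}&0&1&1&0\\
i\notin I,\ v\in Y_i^\lambda&-1&1&0&0\\
i\in I,\ v\text{ is an $X$-vertex}&0&0&1&-1\\
i\in I,\ v\in Y_i^1&-1&1&1&-1\\
i\in I,\ v\in Y_i^2&-1&-1&-1&-1
\end{array}
\]
We also have $\vote_v(\bot,M_0(v))\le y_v$ for every $v$, because $y_v\ge-1$ always and $y_v=0$ when $v$ is unmatched in $M_0$. Hence every matching $N$ of $G_0$ satisfies
\[
\Delta(N,M_0)=\sum_{vv'\in N}\wt(v,v')+\sum_{v:\,N(v)=\bot}\vote_v(\bot,M_0(v))\ \le\ \sum_vy_v=0.
\]

Let $M$ consist of $M_0$ and the $m$ isolated edges. Then $M$ is popular in $G$, and it defeats every matching that omits an isolated edge. Such matchings form a $1-2^{-m}$ fraction of all matchings.
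\end{proof}

\begin{lemma}
\label{lem:decode}
Let $M_0$ be a matching of $G_0$ with $u(M_0)+\rho(M_0)<k$. Then the set $I$ of indices $i$ for which block $(i,2)$ has main status~$2$ is an exact cover.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the number of deviant vertices in $B_i^2$. The level-2 neighbors of $B_i^2$ are the $3k$ vertices of $\bigcup_{j\in S_i}X_j^2$. If $i\in I$, then all but $\rho_i$ of these vertices are matched into $B_i^2$.

Suppose an element $j$ lies in both $S_i$ and $S_{i'}$, for distinct $i,i'\in I$. No vertex of $X_j^2$ is matched into both $B_i^2$ and $B_{i'}^2$. Hence $k\le\rho_i+\rho_{i'}\le\rho(M_0)$, a contradiction.

Suppose an element $j$ lies in no $S_i$ with $i\in I$. Then each vertex of $X_j^2$ is either unmatched or matched into some $B_i^2$ with $i\notin I$. In the second case its partner has status~2, and so is deviant. Hence $k\le u(M_0)+\rho(M_0)$, again a contradiction.
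\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For large $m$ we have $2^{-m}\le1/n$ and $k\ge24\ell$. If there is an exact cover, then Lemma~\ref{lem:yes} shows that $G$ is of type~(i).

Now let $M$ be any matching of $G$, and let $M_0$ be its restriction to $G_0$. Suppose that $u(M_0)+\rho(M_0)\ge k$. A uniformly random matching of $G$ restricts to a uniformly random matching of $G_0$, and the isolated edges contribute at most $2m$ votes. Lemma~\ref{lem:key} with $\ell=t=2m$ gives
\[
\frac{\wins(M)+\ties(M)}\mu\ \le\ \frac12+\frac{16000\,m}{\sqrt k}\ \le\ \frac12+\frac{m^2}{\sqrt n}\ \le\ \frac12+n^{-1/2+\gamma}.
\]
The second inequality holds for large $m$ because $n\le12mk$. The third holds because $m^2\le k^\gamma\le n^\gamma$.

Thus any matching that violates the bound in~(ii) has $u(M_0)+\rho(M_0)<k$, and Lemma~\ref{lem:decode} turns it into an exact cover in polynomial time. In particular, if there is no exact cover, then $G$ is of type~(ii). This proves the first assertion.

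Finally, suppose an algorithm finds such a matching in every instance of type~(i). Run it on $G$ for its allotted time, compute the set $I$ of Lemma~\ref{lem:decode} from its output, and accept if $I$ is an exact cover. This procedure never accepts a no-instance, and it accepts a yes-instance whenever the algorithm succeeds. So $\mathsf P=\mathsf{NP}$ if the algorithm is deterministic, and $\mathsf{NP}=\mathsf{RP}$ if it is randomized.
\end{proof}

\section{Concluding Remarks}

One half is the exact threshold for the fraction of elections that a matching can be guaranteed not to lose. It can be reached in randomized polynomial time. A larger constant is unattainable in some instances, and is $\mathsf{NP}$-hard to attain in instances that have a popular matching.

Three questions remain open. First, our algorithm is Monte Carlo, and we do not know a deterministic polynomial-time algorithm. Second, the worst-case excess over $1/2$ is $\Theta(1/n)$ for the normalized Copeland score, but for the undefeated fraction we only know that it lies between $\Omega(1/n)$ and $O(1/\sqrt n)$. Third, our negative results use ties. Can the constant $1/2$ be improved for roommates instances with strict rankings?

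\appendix
\section{Missing proofs from Section~\ref{sec:proof}}

\subsection*{Proof of Lemma~\ref{lem:pure}}

Let $F$ be a $p\times p$ matrix with entries in $\{0,1\}$, let $\pi$ be a uniformly random permutation of $[p]$, and let $H=\sum_jF_{j,\pi(j)}$. We use two known facts.
\begin{itemize}
\item Suppose the supports of the rows of $F$ are nested, so that $F$ is a Ferrers board up to reordering its rows and columns. Then the polynomial $\E[z^H]$ has only real zeros~\cite{HOW99}; see also~\cite{BHVW11}. Its coefficients are nonnegative, so it factors into linear polynomials with nonnegative coefficients. Hence $H$ is distributed as a sum of at most $p$ independent Bernoulli variables.
\item Let $f_j$ be row $j$ of $F$ with its mean subtracted from each entry, and let $\bar f$ be the average of the vectors $f_j$. Hoeffding's variance formula~\cite{H51} states that
\begin{equation}
\label{eq:var}
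\Var(H)=\frac1{p-1}\sum_j\|f_j-\bar f\|^2=\frac1{p(p-1)}\sum_{j<j'}\|f_j-f_{j'}\|^2 .
\end{equation}
\end{itemize}

\begin{proof}
In $N_0$, every vertex of $A$ is matched to a vertex of $B$. So its vote does not depend on $N_0$. This vote is $1$ if $M$ matches it by a twin edge, $0$ if $M$ matches it into $B$, and $-1$ if $M$ leaves it unmatched.

The restrictions of $N_0$ to the blocks are independent. In block $i$, the statuses under $N_0$ can be generated by a uniformly random bijection from $B_i$ to $3k$ slots, of which $k$ have each of the values $0,1,2$.

\smallskip
\noindent\emph{The mean.}
Each $s_{N_0}(b)$ is uniform on $\{0,1,2\}$, so the expected vote of $b$ is $\frac23(s_M(b)-1)$. The levels of all the vertices in $A$ sum to $3k\ell=|B|$. Therefore $\sum_b(s_M(b)-1)$ equals minus the total level of the vertices of $A$ that $M$ does not match into $B$. If $M$ has $r$ twin edges, then this total level is at least $3r$. Thus
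\[
\E[W]\ \le\ 2r-u(M)-\tfrac23\cdot3r\ =\ -u(M).
\]

\noindent\emph{The distribution.}
Define $F(s,s')=1$ for $(s,s')\in\{(0,2),(2,1),(2,2)\}$, and $F(s,s')=0$ for the other pairs in $\{0,1,2\}^2$. Checking the nine pairs shows that
\[
\sgn(s-s')=s-s'-\mathbf 1[s=2]+F(s,s').
\]
Since $\sum_{b\in B_i}s_{N_0}(b)=3k$, the total vote of $B_i$ is a constant plus
\[
H_i=\sum_{b\in B_i}F(s_M(b),s_{N_0}(b)).
\]
This is the variable $H$ above for a matrix with $p=3k$, whose rows are the vertices of $B_i$ and whose columns are the slots. A row with $s_M(b)=1$ is zero. A row with $s_M(b)=0$ is supported on the slots of value~2. A row with $s_M(b)=2$ is supported on the slots of values~1 and~2. These supports are nested, so $H_i$ is distributed as a sum of at most $3k$ independent Bernoulli variables. The variables $H_i$ are independent, which proves the claim about the distribution of $W$.

\smallskip
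\noindent\emph{The variance.}
Up to sign, two rows with different statuses differ by a $0/1$ vector that has $k$ or $2k$ ones among its $3k$ entries. Such a pair of rows has $\|f_j-f_{j'}\|^2=2k/3$. Suppose $B_i$ has $\rho_i$ deviant vertices. At least $k$ vertices of $B_i$ have the main status, so there are at least $k\rho_i$ such pairs. By~\eqref{eq:var},
\[
\Var(H_i)\ \ge\ \frac{k\rho_i\cdot 2k/3}{9k^2}\ =\ \frac{2\rho_i}{27}.
\]
Summing over the blocks completes the proof.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:couple}}

\begin{proof}
The \emph{pattern} of a matching consists of its extra edges together with the set $D$ of vertices of $A$ that it does not match within their own block. Let $d=|D|$. Call a vertex of $B$ \emph{available} if no link of the pattern covers it.

\smallskip
\noindent\emph{Bounding $\E[d]$.}
Write $(x)_j=x(x-1)\cdots(x-j+1)$. The number of pure matchings is $\mu_0=((3k)_{2k})^\ell\le\mu$. Fix a pattern, and let $d_i=|D\cap A_i|$. To complete the pattern to a matching, we choose for each $i$ an injection from $A_i\setminus D$ to the available vertices of $B_i$. The number of completions is at most
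\[
\prod_i(3k)_{2k-d_i}\ =\ \mu_0\prod_i\frac1{(k+1)(k+2)\cdots(k+d_i)}\ \le\ \mu\,k^{-d}.
\]
Each vertex of $D$ is either unmatched or covered by one of its at most two extra edges. So the number of patterns with $|D|=j$ is at most $\binom{2k\ell}j3^j\le(6k\ell)^j/j!$. For a uniformly random matching, it follows that $\Pr[d=j]\le(6\ell)^j/j!$. When $j>36\ell$, this is at most $(6e\ell/j)^j\le2^{-j}$. Hence
\[
\E[d]\ \le\ 36\ell+\sum_{j\ge1}j2^{-j}\ \le\ 38\ell .
\]

\noindent\emph{The coupling.}
Draw the pattern of a uniformly random matching, and independently draw $N_0$. Obtain $N$ from $N_0$ as follows.
\begin{enumerate}
\item Delete every edge that has an endpoint in $D$ or an unavailable endpoint in $B$. This deletes at most $2d$ edges.
\item Insert the extra edges of the pattern. There are at most $d$ of them.
\item At most $d$ vertices of $A\setminus D$ have lost their partners. In each block, match these vertices by a uniformly random injection to the available vertices that are now unmatched.
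\end{enumerate}
The last operation is possible because the pattern has at least one completion.

The matching $N$ has the chosen pattern. Given the pattern, the distribution of $N$ is invariant under permutations of the available vertices within each $B_i$, since this is true of the distribution of $N_0$ and of the three operations. These permutations act transitively on the completions of the pattern. So $N$ is a uniformly random completion, and hence a uniformly random matching.

Finally, $N$ and $N_0$ differ in at most $4d$ edges, so at most $8d$ vertices have different partners in them. The vote of each such vertex changes by at most $2$. Thus $|\Delta(M,N)-\Delta(M,N_0)|\le16d$ for every $M$.
\end{proof}

\end{document}
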